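# Dominance regions for cluster algebras of finite mutation type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dominance regions govern the pointed bases of a cluster algebra. They were known in rank two and in finite and affine type. We determine them for all remaining cluster algebras of finite mutation type that satisfy the hypotheses of Qin's theorem on pointed bases. They are parallelotopes of dimension at most half the rank, and their edges come from a canonical decomposition of real g-vectors. We also prove that the g-vector fan is dense in five exceptional types, including $X_6$.

## 1. Introduction

### Definitions

Let $\tilde B=(b_{ij})$ be an $m\times n$ integer matrix whose top $n\times n$ block $B$ satisfies $d_ib_{ij}=-d_jb_{ji}$ with $d_i>0$. Put $\langle u,v\rangle=\sum_i d_iu_iv_i$ on $\mathbb R^n$, so that $\langle Bu,v\rangle=-\langle u,Bv\rangle$. Orthogonality refers to this form. Write $[a]_+=\max(a,0)$.

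Seeds are the vertices $t$ of the $n$-regular tree, and $\tilde B^t$ is the matrix at $t$. A vector $\tilde\lambda\in\mathbb R^m$ has coordinates $\tilde\lambda^t$ in every seed. Under mutation at $k$ they change by
$$\lambda_k'=-\lambda_k,\qquad \lambda_i'=\lambda_i+[b_{ik}]_+[\lambda_k]_+-[-b_{ik}]_+[-\lambda_k]_+\quad(i\ne k).\tag{1}$$
We write $\lambda\in\mathbb R^n$ for the first $n$ coordinates of $\tilde\lambda$. The **dominance region** is
$$\mathcal P_{\tilde\lambda}=\{\tilde\mu\in\mathbb R^m:\ \tilde\mu^t\in\tilde\lambda^t+\tilde B^t\,\mathbb R^n_{\ge0}\text{ for all }t\}.$$
Qin's order $\tilde\mu\preceq\tilde\lambda$ on $\mathbb Z^m$ is defined in the same way, with $\mathbb Z^n_{\ge0}$ in place of $\mathbb R^n_{\ge0}$.

Let $C_s^\pm=\{\nu\in\mathbb R^n:\pm\nu^s\ge0\}$ and $\Delta^\pm=\bigcup_sC_s^\pm$. Then $\Delta=\Delta^+$ is the support of the g-vector fan. The matrix $B$ has a *green-to-red sequence* if the negative orthant is one of the cones $C_s^+$.

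### Previous results

Suppose that $\tilde B$ has full rank and $B$ has a green-to-red sequence. Qin [Q] proved that if $\{z_{\tilde\lambda}\}$ is one pointed basis of the upper cluster algebra, then the pointed bases are exactly the families $\{z_{\tilde\lambda}+\sum_{\tilde\mu\prec\tilde\lambda}q_{\tilde\lambda\tilde\mu}z_{\tilde\mu}\}$. He also showed that they all contain the cluster monomials. The dominance regions have been determined in the following cases.

* **Rank two** (Rupel–Stella [RS]). They are points, segments or explicit polygons.
* **Finite and affine type** (Reading–Rupel–Stella [RRS]). In finite type they are points. In affine type they are segments for $\lambda\notin\Delta$, and they are points for $\lambda\in\Delta$ provided $\tilde B$ has full rank.

### New results

Call $B$ **tame** if $|b^t_{ij}b^t_{ji}|\le4$ for all $t,i,j$. For connected $B$ with $n\ge3$, this is equivalent to finite mutation type [FST2]. It includes all surfaces, all orbifolds and all exceptional types.

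Call $\mu,\eta\in\mathbb R^n$ **compatible** if $\mu_k^t\eta_k^t\ge0$ for all $k,t$. Then $(\mu+\eta)^t=\mu^t+\eta^t$ for all $t$. We write this sum as $\mu\oplus\eta$ and call $\mu,\eta$ its **summands**. A nonzero vector is **indecomposable** if all its summands are multiples of it.

Suppose $B$ has a green-to-red sequence. Let $G_i$ be the F-polynomial of the cluster variable with g-vector $-e_i$ for the matrix $-B$. Define a piecewise linear map $f:\mathbb R^n\to\mathbb R^n_{\ge0}$ by
$$d_if_i(\lambda)=\max\{-\langle\beta,\lambda\rangle:\ y^\beta\text{ occurs in }G_i\}.\tag{2}$$
Call $\eta$ **imaginary** if $Bf(\eta)=-2\eta$.

**Theorem A.** *Let $B$ be tame and have a green-to-red sequence.*

**(a)** *Every $\lambda\in\mathbb R^n$ has a decomposition*
$$\lambda=\rho\oplus\eta_1\oplus\dots\oplus\eta_r,$$
*unique up to order, with $\rho\in\Delta$ and with pairwise non-proportional, indecomposable, imaginary $\eta_i$. The $\eta_i$ are linearly independent, and $r\le\frac12\operatorname{rank}B$.*

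**(b)** *If $\tilde B$ has full rank, then for every $\tilde\lambda\in\mathbb R^m$ the dominance region is the $r$-dimensional parallelotope*
$$\mathcal P_{\tilde\lambda}=\Big\{\tilde\lambda+\tfrac12\sum_{i=1}^rc_i\,\tilde Bf(\eta_i):\ 0\le c_i\le1\Big\}.$$
*Projection to $\mathbb R^n$ maps it bijectively onto $\rho+\sum_i[0,1]\,\eta_i$.*

**(c)** *The conclusion of (b) holds for $\tilde B$ of any rank, provided $\Delta\cap V$ is dense in $V=(\ker\tilde B)^\perp$. In finite and affine type this condition holds for every $\tilde B$.*

Together with [RS], this covers every cluster algebra of finite mutation type that satisfies Qin's hypotheses. Part (c) recovers the results of [RRS] quoted above and removes their remaining rank assumption. The proof of Theorem A uses the classification of finite mutation type only through the next theorem.

**Theorem B.** *If $B$ is tame and has a green-to-red sequence, then $\Delta$ is dense in $\mathbb R^n$.*

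This was known [RSp, Y1, Y2, PY] except in the types $X_6$, $G_2^{(*,+)}$, $G_2^{(*,*)}$, $F_4^{(*,+)}$ and $F_4^{(*,*)}$. For $X_6$ it was conjectured by Plamondon and Yurikusa [PY, Conjecture 1.3].

The following proposition shows that the description in Theorem A fails for every matrix that is not tame.

**Proposition C.** *Let $B$ be arbitrary and let $\tilde B$ have full rank. Every dominance region is convex. If $B$ is not tame, there are $\tilde\lambda\in\mathbb Z^m$ and $\tilde\mu\in\mathcal P_{\tilde\lambda}$ such that $\mu$ is not compatible with $\lambda$.*

For surfaces the answer is topological.

**Corollary D.** *Let $B$ come from a triangulation of a surface $S$ with all marked points on the boundary, and let $\tilde B$ have full rank. Let $\tilde\lambda\in\mathbb Z^m$, and let $\lambda$ correspond to the lamination $L_0+\sum a_i\gamma_i$, where the $\gamma_i$ are distinct closed curves and $L_0$ has no closed curves. Let $\mathbf i(\gamma)$ list the intersection numbers of $\gamma$ with the arcs of the triangulation. Then*
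$$\mathcal P_{\tilde\lambda}=\Big\{\tilde\lambda+\tfrac12\sum_i k_i\,\tilde B\,\mathbf i(\gamma_i):\ 0\le k_i\le a_i\Big\}.$$
*Such a point is $\preceq\tilde\lambda$ if and only if all $k_i$ are integers and $\sum k_i[\gamma_i]=0$ in $H_1(S;\mathbb Z/2)$.*

A genus $g$ surface with one boundary component and one marked point has $n=6g-2$ and carries $3g-1$ disjoint, non-isotopic closed curves. So the bound on $r$ is attained in arbitrarily large rank.

We do not determine the regions for non-tame matrices of rank at least three. Nor do we treat tame matrices without a green-to-red sequence, which lie outside Qin's theorem.

## 2. A pairing on g-vectors

A formula without seed superscripts may be read in any fixed seed. Along an edge $t\overset{k}{-}t'$, with $\tilde B^t=(b_{ij})$ and a sign $\varepsilon$, define linear involutions by
$$(L_\varepsilon u)_k=-u_k,\qquad (L_\varepsilon u)_i=u_i+[\varepsilon b_{ik}]_+u_k\quad(i\neq k),$$
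$$(M_\varepsilon\beta)_k=-\beta_k+\sum_j[-\varepsilon b_{kj}]_+\beta_j,\qquad (M_\varepsilon\beta)_i=\beta_i\quad(i\ne k).$$
The first identity below is [BFZ, (3.2)], and the others follow directly from the definitions:
$$\begin{aligned}\tilde B^{t'}&=L_\varepsilon\tilde B^tM_\varepsilon,&\tilde\lambda^{t'}&=L_\varepsilon\tilde\lambda^t+[-\varepsilon\lambda^t_k]_+\tilde B^te_k,\\ \langle L_\varepsilon u,M_\varepsilon\beta\rangle&=\langle u,\beta\rangle,&M_-\beta-M_+\beta&=(B^t\beta)_k\,e_k.\end{aligned}\tag{3}$$

The map $\nu\mapsto-\nu$ turns rule (1) for $B$ into rule (1) for $-B$, and exchanges $C_s^+$ with $C_s^-$. We call this *duality*.

We use the following standard facts [FZ, NZ, GHKK].

**(S1)** The $C_s^+$ are the maximal cones of a fan. The g-vectors of the cluster $s$ generate $C_s^+$, form a $\mathbb Z$-basis, and are pairwise compatible. For $\nu\in C_s^+$, the coefficients of $\nu$ in this basis are the entries of $\nu^s$.

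**(S2)** For integral $\nu\in C_s^+$, let $F^t$ be the F-polynomial, with respect to $t$, of the cluster monomial with exponents $\nu^s$ in the cluster $s$. It has nonnegative coefficients and constant term $1$. One of its monomials $y^{f^t}$ is divisible by all the others, and $F^s=1$. Along an edge,
$$(1+y_k)^{-[-\nu^t_k]_+}F^t(y)=(1+y_k')^{-[\nu_k^t]_+}F^{t'}(y'),$$
where $y_k'=y_k^{-1}$ and $y_j'=y_jy_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}}$ for $j\neq k$.

**(S3)** For $-B$, the cluster monomial with the same exponents in the cluster $s$ has F-polynomial $y^{f^t}F^t(y^{-1})$ and g-vector $\nu^t+B^tf^t$ with respect to $t$.

**(S4)** By sign-coherence of g- and c-vectors, a cone $C_s^+$ that meets the interior of $C_t^-$ equals $C_t^-$. So density of $\Delta$ gives a green-to-red sequence. If a green-to-red sequence exists, passing to adjacent cones shows that the families $\{C_s^+\}$ and $\{C_s^-\}$ coincide. In that case every principal submatrix of every $B^t$ also has a green-to-red sequence [M, CL].

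For integral $\nu\in C_s^+$, let $N^t(\nu)$ be the Newton polytope of $F^t$. Extend $N^t$ to real $\nu\in C_s^+$ by Minkowski linearity. For $\lambda\in\Delta^-$, let $\check N^t(\lambda)$ be the polytope $N^t(-\lambda)$ computed for $-B$. Define
$$E^t(\nu,\lambda)=\begin{cases}\max_{\beta\in N^t(\nu)}\langle\beta,\lambda^t\rangle&\text{if }\nu\in\Delta^+,\\[2pt] \max_{\beta\in\check N^t(\lambda)}-\langle\beta,\nu^t\rangle&\text{if }\lambda\in\Delta^-.\end{cases}$$

Tropicalize the identity in (S2), in the max-plus convention, at $y_j=d_j\lambda_j^t$. Then $y_j'$ becomes $d_j\lambda_j^{t'}$, so the first expression satisfies
$$E^{t'}(\nu,\lambda)-E^t(\nu,\lambda)=d_k\big([\nu_k^t]_+[-\lambda_k^t]_+-[-\nu_k^t]_+[\lambda_k^t]_+\big).\tag{4}$$
By duality, so does the second. Two nonnegative solutions of (4) that each vanish at some seed coincide, because their difference is constant. Hence $E^t$ is well defined. The right side of (4) is antisymmetric in $\nu,\lambda$, so
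$$I(\nu,\lambda)=E(\nu,\lambda)+E(\lambda,\nu)$$
is independent of the seed wherever it is defined.

On lattice points, $E$ is Fei's tropical F-polynomial pairing [F], a counterpart of the E-invariant of [DWZ], and $I$ is Cao's F-invariant [C]. Formula (4) for lattice points appears in [CFM].

If there is a green-to-red sequence, (2) says that $d_if_i(\nu)=E(\nu,e_i)$. Define also $d_i\check f_i(\lambda)=E(-e_i,\lambda)$. Both maps are continuous and piecewise linear. The map $f$ reverses the componentwise order, and $\check f$ preserves it. For $\nu\in\Delta$, the vectors $f(\nu)$ and $\check f(\nu)$ are the largest elements of $N(\nu)$ and $\check N(\nu)$.

## 3. Dominance in terms of the pairing

In this section $B$ is arbitrary. Fix $\tilde\lambda\in\mathbb R^m$ and $\alpha\in\mathbb R^n$, and put $\tilde\mu=\tilde\lambda+\tilde B\alpha$. Starting from $\alpha$ at the initial seed, define
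$$\alpha^{t'}=M_\varepsilon\alpha^t+\big([-\varepsilon\lambda_k^t]_+-[-\varepsilon\mu_k^t]_+\big)e_k.\tag{5}$$

**Lemma 1.** *The recursion does not depend on $\varepsilon$, and $\tilde\mu^t=\tilde\lambda^t+\tilde B^t\alpha^t$ for all $t$. The functions*
$$\begin{aligned}\Phi(\nu)&=\langle\nu^t,\alpha^t\rangle+E^t(\nu,\lambda)-E^t(\nu,\mu)&&(\nu\in\Delta^+),\\ \Psi(\nu)&=-\langle\nu^t,\alpha^t\rangle+E^t(\lambda,\nu)-E^t(\mu,\nu)&&(\nu\in\Delta^-)\end{aligned}$$
*are independent of $t$. In particular,*
$$\Phi(\nu)=\langle\nu^s,\alpha^s\rangle\ \text{ on }C_s^+,\qquad\Psi(\nu)=-\langle\nu^s,\alpha^s\rangle\ \text{ on }C_s^-.\tag{6}$$

*Proof.* The first two claims follow together by induction from (3), using $\tilde B^{t'}e_k=-\tilde B^te_k$.

Choose $\varepsilon$ with $\varepsilon\nu_k^t\ge0$, so that $\nu^{t'}=L_\varepsilon\nu^t$. By (3),
$$\langle\nu^{t'},\alpha^{t'}\rangle-\langle\nu^t,\alpha^t\rangle=-d_k\nu_k^t\big([-\varepsilon\lambda_k^t]_+-[-\varepsilon\mu_k^t]_+\big).$$
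The right side of (4) equals $d_k\nu_k^t[-\varepsilon\lambda_k^t]_+$, and it changes sign when $\nu$ and $\lambda$ are exchanged. So the increments of $\Phi$ and $\Psi$ vanish. Evaluating at $t=s$ gives (6). ∎

**Proof of Proposition C.** Apply Lemma 1 with $\nu$ a g-vector of the cluster $s$. Since $E^t(\nu,\cdot)$ is convex, each coordinate of $\alpha^s$ is a concave function of $\alpha^t$, for every $t$. In full rank, $\tilde\mu\in\mathcal P_{\tilde\lambda}$ means that $\alpha^s\ge0$ for all $s$. This proves convexity.

For the second claim we use a closed broken line, in the spirit of [GHKK]. After changing the initial seed, assume $b_{12}=-b<0$, $b_{21}=c$ and $q=bc-4>0$. Take an integral $\tilde\lambda$ with $(\lambda_1,\lambda_2)=(b,-2)$. Vectors $\alpha$ supported on $\{1,2\}$ are parametrized by
$$(\mu_1,\mu_2)=(b-b\alpha_2,\,-2+c\alpha_1).$$
Move this point along the closed path
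$$(b,-2)\to(0,q/2)\to(-q/c,0)\to(b,-2)$$
with successive velocities $(-2,c)$, $(-2,-c)$, $(bc-2,-c)$. The velocities of $(\alpha_1,\alpha_2)$ are then $(1,2/b)$, $(-1,2/b)$, $(-1,2/b-c)$.

Mutation at $1$ replaces $\alpha_1$ by $-\alpha_1+b\alpha_2-[-\mu_1]_+$. This has derivative $1$ on both sides of the first corner. Mutation at $2$ replaces $\alpha_2$ by $2-\alpha_2-[-\mu_2]_+$. This has derivative $-2/b$ on both sides of the second corner.

So near each time some $\alpha^t$ is an affine function of time. Every coordinate of every $\alpha^s$ is therefore concave along the path. It vanishes at both ends, so it is nonnegative. The path thus lies in $\mathcal P_{\tilde\lambda}$, and at its first corner $\mu_2>0>\lambda_2$. ∎

## 4. Dense fans

**Throughout this section, assume that $\Delta$ is dense.** By (S4), $\Delta^+=\Delta^-$, so the assumption also holds for $-B$.

The polytopes $N(\nu)$ and $\check N(\lambda)$ are bounded by $f(\nu)$ and $\check f(\lambda)$. Hence $E$ is Lipschitz on bounded subsets of $\Delta\times\Delta$, and it extends to a locally Lipschitz function on $\mathbb R^n\times\mathbb R^n$. By continuity, the extension agrees with the earlier definitions, is nonnegative, is sublinear in each variable, and satisfies (4). Moreover
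$$E(\lambda,\lambda)=0\quad\text{for all }\lambda,$$
since this holds on $\Delta$ by (4). Lemma 1 now holds for all $\nu$, and $\Phi+\Psi=I(\cdot,\lambda)-I(\cdot,\mu)$.

Sublinear functions are support functions. So the two formulas for $E$ define compact convex sets $N(\nu)$ and $\check N(\lambda)$ for all real vectors, and these sets vary continuously. By continuity,
$$0,\ f(\nu)\in N(\nu)\subseteq\{\beta:0\le\beta\le f(\nu)\},\tag{7}$$
and likewise for $\check N$ and $\check f$. Computing $I$ in the seed $s$ gives
$$I(\nu,\lambda)=\langle f^s(\lambda),\nu^s\rangle\ \ (\nu\in C_s^+),\qquad I(\nu,\lambda)=-\langle\check f^s(\lambda),\nu^s\rangle\ \ (\nu\in C_s^-).\tag{8}$$

Put $\tau\nu=-\nu-Bf(\nu)$, so that the imaginary vectors are the fixed points of $\tau$. By (S3), duality and continuity, this formula defines the same map in every seed, and $(\tau\nu)^s=-\nu^s$ for $\nu\in C_s^+$. In the same way we obtain the first identity in
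$$\check N(\tau\nu)=f(\nu)-N(\nu),\qquad\check f(\tau\nu)=f(\nu),\qquad E(\nu,\tau\nu)=-\langle f(\nu),\nu\rangle.\tag{9}$$
The other two follow from it, from (7), and from $E(\nu,\nu)=0$.

### Summands

Part (b) of the next lemma is an analogue of a lemma of Walsh on measured foliations [W].

**Lemma 2.**

(a) *$\lambda$ and $\mu$ are compatible if and only if $I(\lambda,\mu)=0$. The pairing $E$ is additive on compatible sums in each variable. Hence so are $N,\check N,f,\check f$.*

(b) *If $I(\nu,\mu)\le I(\nu,\lambda)$ for all $\nu\in\Delta$, then $\mu$ is a summand of $\lambda$.*

*Proof.* (a) If $I(\lambda,\mu)=0$, then $E^t(\lambda,\mu)=0$ for all $t$, and (4) gives compatibility.

Conversely, let $\lambda,\mu$ be compatible. By (4), the quantity $E^t(\nu,\lambda+\mu)-E^t(\nu,\lambda)-E^t(\nu,\mu)$ is independent of $t$. For $\nu\in C_s^+$ it vanishes at $t=s$, so by density it always vanishes. Duality gives additivity in the first variable. Thus $0=E(\lambda+\mu,\lambda+\mu)=I(\lambda,\mu)$.

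(b) By density the inequality holds for all $\nu$. Take $\nu=\lambda-c\mu$ with $0<c<1$. Then
$$I(\nu,\lambda)\le I(\nu,\nu)+c\,I(\nu,\mu)\le c\,I(\nu,\lambda).$$
So $I(\nu,\lambda)=0$, and hence $I(\nu,\mu)=0$. Letting $c\to1$ gives $I(\lambda-\mu,\mu)=0$. ∎

### A distinguished face

Define
$$Z(\lambda)=N(\lambda)\cap\lambda^\perp.$$
Since $E(\lambda,\lambda)=0$, this is the face of $N(\lambda)$ on which $\langle\cdot,\lambda\rangle$ is maximal. Its support function is therefore the directional derivative
$$h_\lambda(u)=\max_{\beta\in Z(\lambda)}\langle\beta,u\rangle=\lim_{\delta\downarrow0}\delta^{-1}E(\lambda,\lambda+\delta u).$$

**Lemma 3.**

(a) *For all $u,v$, we have $\limsup_{\delta\downarrow0}\delta^{-1}E(\lambda+\delta u,\lambda+\delta v)=h_\lambda(v-u)$.*

(b) *$Z(\lambda)=\check N(\lambda)\cap\lambda^\perp$, and $h_\lambda(u)=\lim_{\delta\downarrow0}\delta^{-1}E(\lambda-\delta u,\lambda)$.*

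(c) *If $\mu$ is compatible with $\lambda$, then $Z(\lambda)\subseteq\mu^\perp$ and $Z(\lambda\oplus\mu)=Z(\lambda)+Z(\mu)$.*

(d) *Along an edge, $Z^{t'}(\lambda)=M_\varepsilon Z^t(\lambda)$ whenever $\varepsilon\lambda_k^t\ge0$. If $\lambda_k^t=0$, then $(B^t\beta)_k=0$ for all $\beta\in Z^t(\lambda)$.*

*Proof.* (a) Call the left side $G(u,v)$, and write $h=h_\lambda$. Put $\nu=\lambda+\delta u$. The function $r\mapsto E(\nu,\nu+r(v-u))$ is convex and vanishes at $0$. So for $0<\delta\le r$,
$$\delta^{-1}E(\nu,\nu+\delta(v-u))\le r^{-1}E(\nu,\nu+r(v-u)).$$
Letting $\delta\to0$ and then $r\to0$ gives $G(u,v)\le h(v-u)$.

For the reverse inequality we adapt a blow-up argument of Kirchheim and Kristensen [KK]. The function $G$ is Lipschitz and convex in each variable, and $G(0,\cdot)=h$. Let $w$ be a point where $h$ is differentiable, with differential $\langle\beta,\cdot\rangle$. The function
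$$r\mapsto G(u,v+rw)-r\,h(w)\qquad(r\ge0)$$
is convex, and it is bounded because $G$ is Lipschitz. It therefore decreases to a limit $g(u,v)\le G(u,v)$.

The function $g$ is convex in each variable, and $g(0,0)=0$. The upper bound for $G$ gives $g(u,v)\le\langle\beta,v-u\rangle$. A function that is convex in each variable and bounded above is constant, so $g(u,v)=\langle\beta,v-u\rangle$. In particular $G(u,u+w)\ge\langle\beta,w\rangle=h(w)$. Such points $w$ are dense, which proves (a).

(b) The function $u\mapsto G(-u,0)$ is a directional derivative of the support function of $\check N(\lambda)$, so it is the support function of the face $\check N(\lambda)\cap\lambda^\perp$. By (a) it equals $h$.

(c) For $\beta\in Z(\lambda)$ we have $\langle\beta,\mu\rangle\le E(\lambda,\mu)=0$. By (b), also $-\langle\beta,\mu\rangle\le E(\mu,\lambda)=0$. This proves the first claim. Next, $N(\lambda\oplus\mu)=N(\lambda)+N(\mu)$, and both $\lambda$ and $\mu$ pair nonpositively with both sets on the right. Together with the first claim, this gives the formula.

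(d) Work in the seed $t$ and fix $u$. For small $\delta>0$, the right side of (4) vanishes on the pairs $(\lambda,\lambda+\delta u)$ and $(\lambda-\delta u,\lambda)$. For at least one choice of sign, $\varepsilon(\lambda_k\pm\delta u_k)\ge0$ for all $\delta>0$. For that sign, $\lambda\pm\delta u$ mutates to $\lambda^{t'}\pm\delta L_\varepsilon u$. The corresponding limit formula for $h$ gives $h^{t'}(L_\varepsilon u)=h^t(u)$. By (3), this says that $Z^{t'}=M_\varepsilon Z^t$.

If $\lambda_k^t=0$, both values of $\varepsilon$ are allowed, so $Z^t$ is invariant under $M_+M_-$. The $j$-th power of this map is $\beta\mapsto\beta-j(B^t\beta)_ke_k$. Compactness of $Z^t$ forces $(B^t\beta)_k=0$. ∎

**Lemma 4.** *If $\beta\in Z(\lambda)$, then $-\frac12B\beta$ is a summand of $\lambda$.*

*Proof.* Use Lemma 3(d) to transport $\beta$ to vectors $\beta(t)\in Z^t(\lambda)$. Run recursion (5) with $\alpha=r\beta$. We claim that for each fixed $s$ we have $\alpha^s=r\beta(s)$ for all real $r$ near $0$.

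Induct along the path to $s$. If $\lambda_k^t\ne0$, then $\mu_k^t$ has the same sign for small $r$. If $\lambda_k^t=0$, then $\mu_k^t=r(B^t\beta(t))_k=0$. In both cases the last term of (5) vanishes when $\varepsilon\lambda_k^t\ge0$. This proves the claim.

Fix $\nu\in\Delta$, say $\nu\in C_s^+=C_{s'}^-$, and put
$$p=\langle\nu^s,\beta(s)\rangle-\langle\nu^{s'},\beta(s')\rangle.$$
Since $Z\subseteq N\cap\check N$ in every seed, (7) and (8) give $0\le p\le2I(\nu,\lambda)$. Put $w=-B\beta$. Adding the two formulas in (6), applied to $\alpha=-r\beta$, gives
$$I(\nu,\lambda+rw)=I(\nu,\lambda)+rp\qquad\text{for $r$ near }0.$$

By convexity, $I(\nu,\lambda+w)\ge I(\nu,\lambda)$. By Lemma 2(b), $\lambda$ is a summand of $\lambda+w$, so $w$ is compatible with $\lambda$. Additivity now gives $I(\nu,w)=p\le2I(\nu,\lambda)$. By Lemma 2(b) again, $w/2$ is a summand of $\lambda$. ∎

### Imaginary vectors

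**Lemma 5.**

(a) *A vector $\eta$ is imaginary if and only if $\langle f(\eta),\eta\rangle=\langle\check f(\eta),\eta\rangle=0$ in every seed. In that case $f(\eta)=\check f(\eta)\in Z(\eta)$.*

(b) *A sum $\eta_1\oplus\eta_2$ is imaginary if and only if both summands are.*

(c) *If $\eta$ is imaginary, then $B$ is injective on the span of $Z(\eta)$.*

(d) *If $\eta,\eta'$ are imaginary and $\eta\le\eta'$ componentwise, then $\eta=\eta'$.*

*Proof.* (a) If $\tau\eta=\eta$, then $\check f(\eta)=f(\eta)$ by (9), and $2\langle f(\eta),\eta\rangle=-\langle f(\eta),Bf(\eta)\rangle=0$.

Conversely, the two equations put $f(\eta)$ and $\check f(\eta)$ in $Z(\eta)\subseteq N(\eta)\cap\check N(\eta)$. By (7) they are equal. By (9), $\check f(\tau\eta)=\check f(\eta)$ in every seed. By (8) and Lemma 2(b), each of $\eta$ and $\tau\eta$ is a summand of the other, so they are equal.

(b) One direction follows from additivity of $f$. For the other, the four numbers $\langle f(\eta_i),\eta_j\rangle$ are at most $E(\eta_i,\eta_j)=0$, and their sum is $0$. So they all vanish. The dual argument applies to $\check f$, and (a) finishes the proof.

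(c) Write $\varphi=f(\eta)$ and fix $u$. Since $f$ is piecewise linear, there is a vector $p$ with $f(\eta+\delta u)=\varphi+\delta p$ for small $\delta>0$. Then $\tau(\eta+\delta u)=\eta+\delta u'$, where $u'=-u-Bp$. Also
$$\langle p,\eta\rangle=\tfrac12\langle Bp,\varphi\rangle=-\tfrac12\langle u+u',\varphi\rangle.$$
Compare first-order terms in the last identity of (9) at $\nu=\eta+\delta u$. By Lemma 3(a),
$$h_\eta(u'-u)=-\langle\varphi,u\rangle-\langle p,\eta\rangle=\langle\varphi/2,\,u'-u\rangle.$$

By (9) and Lemma 3(b), $Z(\eta)=\varphi-Z(\eta)$. So the functional $\langle\cdot,u'-u\rangle$ attains its maximum on $Z(\eta)$ at the centre of symmetry. It is therefore constant on $Z(\eta)$, and the constant is $0$ because $0\in Z(\eta)$.

If $\kappa\in\ker B$ lies in the span of $Z(\eta)$, it follows that $0=\langle\kappa,u'-u\rangle=-2\langle\kappa,u\rangle$. Since $u$ was arbitrary, $\kappa=0$.

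(d) Monotonicity gives $f(\eta)\ge f(\eta')=\check f(\eta')\ge\check f(\eta)=f(\eta)$. So $f(\eta)=f(\eta')$, and applying $-\frac12B$ gives $\eta=\eta'$. ∎

## 5. Proof of Theorem A, assuming density

For any $B$, let $R$ be the set of limits of sequences $\nu_j\in C_{s_j}^+$ whose coefficient vectors $(\nu_j)^{s_j}$ tend to $0$. If there is a green-to-red sequence, (S1) and (S4) show that the corresponding set for $-B$ is $-R$.

**Lemma 6.**

(a) *For any $B$, every $\lambda\in\overline\Delta$ equals $\rho\oplus\eta$ for some $\rho\in\Delta$ and $\eta\in R$.*

(b) *If $B$ is tame and $\Delta$ is dense, every element of $R$ is imaginary.*

*Proof.* (a) Write $\lambda=\lim_j\sum_ia_{ij}g_{ij}$, where $g_{1j},\dots,g_{nj}$ are the g-vectors of a cluster $s_j$ and $a_{ij}\ge0$. The terms of each sum lie in one orthant, so they are bounded.

Pass to a subsequence along which every term converges and, for each $i$, the integer vector $g_{ij}$ is constant or tends to infinity. In the second case $a_{ij}\to0$. The terms of the first kind sum in the limit to a vector $\rho$ lying in every $C_{s_j}^+$. The other terms sum in the limit to some $\eta\in R$. Compatibility is a closed condition, so $\rho$ and $\eta$ are compatible.

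(b) Let $\nu_j\to\eta$ as in the definition of $R$. By (9), in any fixed seed,
$$|\langle f(\nu_j),\nu_j\rangle|\le I(\nu_j,\tau\nu_j).$$
Compute the right side in the seed $s_j$, where the two arguments have coordinates $\pm(\nu_j)^{s_j}\to0$. As a function of these coordinates, $I$ depends only on the matrix $B^{s_j}$. By tameness there are finitely many such matrices, so the right side tends to $0$.

Thus $\langle f(\eta),\eta\rangle=0$ in every seed. By duality the same holds for $\check f$. Apply Lemma 5(a). ∎

For the rest of this section, $B$ is tame and $\Delta$ is dense.

### The decomposition

The decomposition is a real analogue of the canonical decomposition of Derksen and Fei [DF].

By Lemma 6, $\lambda=\rho\oplus\eta$ with $\rho\in\Delta$ and $\eta$ imaginary. Let $K$ be a maximal set of pairwise compatible vectors containing $\eta$. By the definition of compatibility, $K$ is a closed convex cone, lies in an orthant, and contains all summands of its elements. Hence its extreme rays are spanned by indecomposable vectors.

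By the theorems of Minkowski and Carathéodory, $\eta=\eta_1\oplus\dots\oplus\eta_r$ with linearly independent indecomposable $\eta_i$. These are imaginary by Lemma 5(b). This proves existence.

Now take any decomposition as in Theorem A(a). If $\beta\in Z(\eta_i)$, Lemma 4 gives
$$-\tfrac12B\beta=c\,\eta_i=-\tfrac12B\big(cf(\eta_i)\big)\quad\text{for some }c\in[0,1].$$
By Lemma 5(c), $\beta=cf(\eta_i)$. Thus $Z(\eta_i)=[0,1]f(\eta_i)$.

If $\rho\in C_s^+$, then $N^s(\rho)=\{0\}$, so $Z(\rho)=\{0\}$ by Lemma 3(d). Lemma 3(c) now gives
$$Z(\lambda)=\sum_i[0,1]\,f(\eta_i),\qquad-\tfrac12BZ(\lambda)=\sum_i[0,1]\,\eta_i.\tag{10}$$
The edge vectors of the last polytope are the $\pm\eta_i$, and the signs are fixed because the $\eta_i$ are summands of $\lambda$. This proves uniqueness.

By (10) and linear independence, $B$ is injective on the span of $Z(\lambda)$, for every $\lambda$. By Lemma 3(c),
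$$\langle f(\eta_i),Bf(\eta_j)\rangle=-2\langle f(\eta_i),\eta_j\rangle=0.$$
So this span embeds as an isotropic subspace of the symplectic space $\mathbb R^n/\ker B$. Hence $r\le\frac12\operatorname{rank}B$, and (a) is proved.

### The dominance region

Assume that $\Delta\cap V$ is dense in $V=(\ker\tilde B)^\perp$. This includes the full rank case. By (10), we must show that
$$\mathcal P_{\tilde\lambda}=\tilde\lambda+\tfrac12\tilde BZ(\lambda).$$

*The inclusion $\supseteq$.* Let $\alpha=\frac12\sum c_if(\eta_i)$ with $c_i\in[0,1]$, and put $\zeta=\sum c_i\eta_i$ and $\mu=\lambda+B\alpha$. Then $\lambda=\mu\oplus\zeta$, and $\alpha=\frac12\check f(\zeta)\in\check N(\zeta)$. By additivity,
$$\Phi(\nu)=\langle\nu,\alpha\rangle+E(\nu,\zeta)\ge0\quad\text{for all }\nu.$$
By (6), $\alpha^s\ge0$ for all $s$. So $\tilde\lambda+\tilde B\alpha\in\mathcal P_{\tilde\lambda}$.

*The inclusion $\subseteq$.* Let $\tilde\mu=\tilde\lambda+\tilde B\alpha\in\mathcal P_{\tilde\lambda}$, and put $\zeta=\lambda-\mu=-B\alpha$. Note that $\zeta\in\operatorname{im}B\subseteq V$.

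**Step 1: $\Phi$ and $\Psi$ are nonnegative on $V$.** Adding $\kappa\in\ker\tilde B$ to $\alpha$ does not change $\Phi$ or $\Psi$ on $V$. It changes $\alpha^s$ by a vector $\kappa^s$. By (3) and (5), the map $\kappa\mapsto\kappa^s$ is a bijection from $\ker\tilde B$ to $\ker\tilde B^s$. So for each given $s$ we can arrange that $\alpha^s\ge0$. By (6), $\Phi,\Psi\ge0$ on $\Delta\cap V$, and hence on $V$. In particular,
$$I(\nu,\mu)\le I(\nu,\mu+\zeta)\qquad(\nu\in V).$$

**Step 2: $\zeta$ is compatible with $\mu$.** In full rank this is Lemma 2(b). In general, the span of $Z(\zeta)$ meets $V^\perp\subseteq\ker B$ trivially. So there is $u\in V$ with $\mu-u$ orthogonal to $Z(\zeta)$.

Let $0<\delta<1$. By Step 1, the convex function $r\mapsto I(\zeta+\delta u,\mu+r\zeta)$ is at least as large at $r=1$ as at $r=0$. The same is then true at $r=1/\delta$, that is,
$$I(\zeta+\delta u,\mu)\le\delta^{-1}I(\zeta+\delta u,\zeta+\delta\mu).$$
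Let $\delta\to0$. By Lemma 3(a), $I(\zeta,\mu)\le h_\zeta(\mu-u)+h_\zeta(u-\mu)=0$.

**Step 3: identifying $\alpha$.** By Step 2, $\Phi(\nu)=\langle\nu,\alpha\rangle+E(\nu,\zeta)$. Also $\langle\zeta,\alpha\rangle=0$. So for every $u\in V$,
$$0\le\lim_{\delta\downarrow0}\delta^{-1}\Phi(\zeta-\delta u)=h_\zeta(u)-\langle u,\alpha\rangle.$$
By the separation theorem, $\alpha\in Z(\zeta)+V^\perp$. After changing $\alpha$ by an element of $\ker\tilde B$, we may assume $\alpha\in Z(\zeta)$.

By (10) applied to $\zeta$, we have $\alpha=f(\zeta')$ for some imaginary $\zeta'$. Then $\zeta=-B\alpha=2\zeta'$ is imaginary. Therefore
$$2\alpha=f(\zeta)\in Z(\zeta)\subseteq Z(\mu\oplus\zeta)=Z(\lambda).$$
This proves the formula for $\mathcal P_{\tilde\lambda}$.

### Finite and affine type

It remains to check the last sentence of (c). In finite type $\Delta=\mathbb R^n$, so there is nothing to prove.

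Lemma 1 with $\alpha\in\ker\tilde B$ shows that $V$ is the same set in every seed. So in affine type we may assume that $B$ is acyclic. The complement of $\Delta$ then lies in a hyperplane $\theta^\perp$ with $\theta$ strictly positive [RSp, Corollaries 1.3 and 4.9]. The row of $B$ belonging to a source shows that $B\theta\ne0$. Hence $V\supseteq\operatorname{im}B$ is not contained in $\theta^\perp$, and $\Delta\cap V$ is dense in $V$.

Theorem A now follows from Theorem B.

## 6. Proof of Theorem B

**Lemma 7.** *Let $B$ have a green-to-red sequence. Assume that:*

1. *deleting any one index from any $B^t$ gives a matrix with dense g-vector fan;*
2. *no two elements of $R$ differ by a strictly positive vector.*

*Then $\Delta$ is dense.*

*Proof.* We first show that $\rho\oplus\eta$ is an interior point of $\overline\Delta$ whenever $0\ne\rho\in\Delta$. Work in a seed where $\rho\ge0$, and choose $k$ with $\rho_k>0$.

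Since $e_k\in\Delta^+\cap\Delta^-$, the number $I(\nu,e_k)=E(\nu,e_k)$ is defined for all $\nu$. If it vanishes, then $\nu$ is compatible with $e_k$ by (4). Conversely, if $\nu$ is compatible with $e_k$, then $E^t(\nu,e_k)$ is independent of $t$ and vanishes at some seed. So the vectors compatible with $e_k$ form the polyhedral cone
$$K=\{\nu:\langle\beta,\nu\rangle\ge0\text{ for all }\beta\in\check N(e_k)\}.$$

By assumption 1, for a dense set of vectors $\nu$ there is a seed $s$, reached without mutating at $k$, with $\nu_i^s\ge0$ for all $i\ne k$. For such $s$ we have $(e_k)^s=e_k$ and $(\nu+re_k)^s=\nu^s+re_k$. This has two consequences.

* If such a $\nu$ lies in $K$, then $\nu_k^s\ge0$ too, so $\nu\in\Delta$. Hence the interior of $K$ lies in $\overline\Delta$.
* For every such $\nu$, we have $\nu+re_k\in C_s^+\subseteq K$ for large $r$. So a vertex $\beta$ of $\check N(e_k)$ with $\beta_k=0$ pairs nonnegatively with a dense set, and is therefore $0$. Hence $e_k$ is interior to $K$.

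Since $\rho-\rho_ke_k$ and $\eta$ lie in $K$, the vector $\rho+\eta$ is interior to $K$, and hence to $\overline\Delta$.

By Lemma 6(a), the boundary of $\overline\Delta$ therefore lies in $R$. Suppose $\nu\notin\overline\Delta$. The line $\nu+\mathbb R(1,\dots,1)$ enters the positive orthant at one end and the negative orthant at the other. Both orthants lie in $\Delta$. So the line contains two boundary points of $\overline\Delta$, contradicting assumption 2. ∎

We prove Theorem B by induction on $n$. We may assume that $B$ is connected. By the classification [FST1, FST2, FST3], summarized in [Y3], one of the following holds:

* $B$ has finite or affine type;
* $B$ comes from a surface or an orbifold;
* $B$ has type $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$ or $X_7$;
* $B$ has type $X_6$, $G_2^{(*,+)}$, $G_2^{(*,*)}$, $F_4^{(*,+)}$ or $F_4^{(*,*)}$.

In the first three cases $\Delta$ is known to be dense [RSp, Y1, Y2, PY], except for once-punctured closed surfaces and orbifolds and for $X_7$. For these exceptions $\Delta$ lies in a half-space [Y1, Y2, S], so there is no green-to-red sequence.

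In the last case, assumption 1 of Lemma 7 holds by (S4) and induction. We verify assumption 2.

**Type $X_6$.** The quiver $X_7$ consists of three oriented triangles $o\to p_i\Rightarrow q_i\to o$ with a common vertex $o$. The quiver $X_6$ is obtained by deleting $p_3$, which we number $7$.

The kernel of the matrix $\hat B$ of $X_7$ is spanned by the vector $\kappa$ with entry $2$ at $o$ and $1$ elsewhere. Transport $\kappa$ to all seeds by the maps $M_\pm$, which agree on it. Each $\kappa^t$ is a primitive integer generator of $\ker\hat B^t$. There are finitely many matrices $\hat B^t$, so the $\kappa^t$ are bounded. By (3), $\langle\hat\nu^t,\kappa^t\rangle$ is independent of $t$ for every $\hat\nu\in\mathbb R^7$.

Put $\ell(\nu)=\sum_{i\le6}\kappa_i\nu_i$. Given $\nu\in C_s^+$ for $X_6$, define $\hat\nu$ by $\hat\nu^s=(\nu^s,0)$. In the initial seed, its first six coordinates are $\nu$. It lies in the same g-vector cone as $e_7$, so $\hat\nu_7\ge0$. Hence
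$$\ell(\nu)\le\langle\hat\nu,\kappa\rangle=\langle\hat\nu^s,\kappa^s\rangle\le\mathrm{const}\cdot|\nu^s|.$$
Thus $\ell\le0$ on $R$. The same argument for $-B$ gives $\ell\le0$ on $-R$. So $\ell$ vanishes on $R$. Its coefficients are positive, so assumption 2 holds.

**The other four types.** Two matrices with the same diagram are conjugate by a positive diagonal matrix. This conjugation intertwines the rules (1), so it suffices to treat one matrix for each diagram.

Each of the quivers $D_4^{(1,1)}$ (the four-punctured sphere), $E_6^{(1,1)}$ and $E_7^{(1,1)}$ consists of a double arrow with tails attached. The four diagrams are obtained by permuting tails cyclically and folding. These foldings remain admissible under all orbit mutations [FST2, GK].

| Diagram | Quiver $\hat B$ | Tails permuted |
|---|---|---|
| $G_2^{(*,*)}$ | $D_4^{(1,1)}$ | three of the four |
| $G_2^{(*,+)}$ | $E_6^{(1,1)}$ | all three |
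| $F_4^{(*,*)}$ | $E_6^{(1,1)}$ | two of the three |
| $F_4^{(*,+)}$ | $E_7^{(1,1)}$ | the two long ones |

Take $b_{PQ}=\sum_{j\in Q}\hat b_{ij}$ for orbits $P,Q$ and $i\in P$. Define $\iota(\lambda)_i=\lambda_P$ for $i\in P$. By (1), $\iota$ intertwines mutation with orbit mutation. So it maps $R$ into the corresponding set $\hat R$ for $\hat B$.

The matrix $\hat B$ is tame, and its fan is already known to be dense. By Lemmas 6(b) and 5(d), distinct elements of $\hat R$ are incomparable in the componentwise order. Hence assumption 2 holds for $R$.

This completes the proofs of Theorems B and A. ∎

## 7. Proof of Corollary D

The matrix $B$ is tame and its fan is dense [Y1], so Theorem A applies. We use the following standard facts [FT, FG, Y1].

* The negated shear coordinates $L\mapsto\lambda(L)$ identify integral laminations with $\mathbb Z^n$. They are additive on disjoint unions and change by (1) under flips.
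* Disjoint curves have compatible vectors, and laminations without closed curves lie in $\Delta$.
* For a closed curve $\gamma$, we have $B\,\mathbf i(\gamma)=-2\lambda(\gamma)$. Under a flip, $\mathbf i(\gamma)$ obeys the tropical Ptolemy relation
$$\mathbf i_k+\mathbf i_k'=\max\Big(\sum_j[b_{kj}]_+\mathbf i_j,\ \sum_j[-b_{kj}]_+\mathbf i_j\Big).$$

Take $\lambda=\lambda(\gamma)$ and $\alpha=\frac12\mathbf i(\gamma)$, so that $\mu=0$. Then (5) is the tropical Ptolemy relation, so $\alpha^t\ge0$ for all $t$. In Theorem A(b), the equality $\mu=0$ forces $\rho=0$ and all $c_i=1$. Hence $\lambda(\gamma)$ is imaginary, and $f(\lambda(\gamma))=\mathbf i(\gamma)$.

Next we show that $\lambda(\gamma)$ is indecomposable. Choose a loop at a marked point that is parallel to $\gamma$, and a triangulation having this loop as an arc or boundary segment. The curve $\gamma$ turns the same way in every triangle it crosses, except once, when it runs alongside the loop. So $\lambda(\gamma)=e_i-e_j$ for two arcs $i,j$ crossed by $\gamma$. Every summand is supported on $\{i,j\}$, and it is orthogonal to $\mathbf i(\gamma)$ by Lemma 3(c). It is therefore a multiple of $\lambda(\gamma)$.

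Distinct closed curves have non-proportional vectors, because $L\mapsto\lambda(L)$ is injective. So the decomposition of $L_0+\sum a_i\gamma_i$ has $\rho=\lambda(L_0)$ and $\eta_i=a_i\lambda(\gamma_i)$. Theorem A(b) gives the stated formula for $\mathcal P_{\tilde\lambda}$.

Recursion (5) preserves integrality. So a point of $\mathcal P_{\tilde\lambda}$ is $\preceq\tilde\lambda$ exactly when $\alpha=\frac12\sum k_i\mathbf i(\gamma_i)$ is integral. In that case $\mu$ is an integral lamination, and uniqueness of its decomposition forces $k_i\in\mathbb Z$.

For integers $k_i$, the vector $\alpha$ is integral exactly when $\sum k_i\gamma_i$ meets every arc of the triangulation an even number of times. These arcs generate $H_1(S,\partial S;\mathbb Z/2)$. By Lefschetz duality, the condition says that $\sum k_i[\gamma_i]=0$ in $H_1(S;\mathbb Z/2)$. ∎
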